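\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\aF}{\mathfrak{F}}
\newcommand{\FG}{\mathfrak{F}G}
\newcommand{\TC}{\vartheta G}
\newcommand{\VG}{\mathcal{V}G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\title{A short proof that ends and critical vertex sets\\ give the least tangle compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurkofka proved that, among the compactifications of a graph induced by compactifying its spaces of components, the one by ends and critical vertex sets is the coarsest and Diestel's tangle compactification is the finest. We give a short proof. We construct the coarsest one from a product of one-point compactifications, where its minimality is immediate, and find the critical vertex sets afterwards as limit points.
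\end{abstract}

\section{Introduction}

A connected locally finite graph becomes compact once its ends are added. Other graphs may need more points: an infinite star has no ends at all. Diestel~\cite{Diestel} showed that tangles of infinite order supply such points for every graph~$G$. His construction starts from the discrete spaces $\cC_X$ of components of $G-X$, for finite vertex sets~$X$. The ends form the inverse limit of these spaces. The tangles form the inverse limit of their Stone--\v{C}ech compactifications, and adding them to $G$ gives the \emph{tangle compactification}~$\TC$.

This adds at least $2^{2^{\aleph_0}}$ points to an infinite star, where one would do. Diestel asked when $\TC$ is the coarsest compactification that retains the ends, and what should replace it otherwise. In his answer, Kurkofka~\cite{Thesis} allows any inverse system of Hausdorff compactifications of the~$\cC_X$, which he calls a \emph{$\cC$-system}. Besides Diestel's system $\vartheta$ he constructs a system~$\aF$ from the \emph{critical} vertex sets, the finite sets $Y$ that are the exact neighbourhood of infinitely many components of $G-Y$. His main theorem, from \cite[Chapter~5]{Thesis} and published with Pitz in~\cite{KP}, is the following; all terms are defined in Section~\ref{sec:defs}.

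\begin{mainthm}
Let $G$ be any graph. Every $\cC$-system $\alpha$ induces an $\Omega$-compactification $\alpha G$, and we have $\aF\le\alpha\le\vartheta$ and $\FG\le\alpha G\le\TC$. The points of $\FG\setminus G$ are the ends of $G$ and one further point for each critical vertex set. Moreover, the following are equivalent:
\begin{enumerate}
\item $\FG$ and $\TC$ are equivalent.
\item $\aF$ and $\vartheta$ are equivalent.
\item Every $\cC_X$ is finite.
\item $\FG=G\cup\Omega=\TC$.
\end{enumerate}
\end{mainthm}

The earlier proofs that we know, those in \cite{Thesis,KP}, first attach the critical vertex sets to the spaces $\cC_X$, then show that this yields a $\cC$-system, and finally compare it with all others. In~\cite{Thesis}, the bonding maps are defined and shown to be continuous case by case, and the comparison needs a minimal counterexample and two lemmas on closures.

We work in the opposite order. Every Hausdorff compactification of a discrete space maps to its one-point compactification. The one-point compactifications of the $\cC_X$ need not form an inverse system, but their finite products do, with projections as bonding maps. The closures of the $\cC_X$ in these products therefore form the least $\cC$-system, for reasons that involve no graph theory. It remains to compute the closures, and this takes one observation: on the components with a given neighbourhood, each coordinate is injective or constant.

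\paragraph*{Section~\ref{sec:defs}.}
We recall the definitions. Apart from textbook topology, the only result we use without proof is the theorem of Diestel and K\"uhn~\cite{DK} that ends are directions.

\paragraph*{Section~\ref{sec:induced}.}
We show that $\cC$-systems induce compactifications. The proof is an ultrafilter argument, a method that Diestel~\cite{EndSpaces} used for graphs compactified by their ends.

\paragraph*{Section~\ref{sec:least}.}
We construct $\aF$ and prove Theorem~\ref{main}. Taking a closure in a product is the classical way to form a supremum of compactifications \cite[\S3.5]{Engelking}. What we add is its application to the maps $\cC_X\to\cC_Z$, and the resulting description of ends and critical vertex sets as points of one product space.

\paragraph*{Section~\ref{sec:further}.}
We deduce two companion results of \cite[\S\S5.5--5.6]{Thesis}: $\FG$ is a natural quotient of~$\TC$, and its points outside $G$ are the tangles of a smaller separation system. The second proof uses the standard uncrossing argument for tangles~\cite{GMX,Diestel}; for a systematic treatment of tangles as ultrafilters see Mar and Boska~\cite{MB}. The other chapters of~\cite{Thesis} are not treated here.

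\section{Definitions \& general facts}\label{sec:defs}

\subsection{Graphs and ends}

Let $G=(V,E)$ be any graph. We also write $G$ for its 1-complex, and $\mathring E$ for its set of inner edge points. Let $\cX$ be the set of finite subsets of~$V$. For $X\in\cX$, the subcomplex $G[X]$ is compact, and $\cC_X$ denotes the discrete space of components of $G-X$. For $\cA\subseteq\cC_X$ let $V[\cA]$ be the vertex set of $\bigcup\cA$. For $X\subseteq X'$, the map $\phi_{X',X}\colon\cC_{X'}\to\cC_X$ sends each component to the one including it.

For $Y\subseteq X$ let $\cC_X(Y)=\{C\in\cC_X\mid N(C)=Y\}$. These finitely many sets are disjoint and cover~$\cC_X$. We call $Y$ \emph{critical} if $\cC_Y(Y)$ is infinite. As $\cC_X(Y)$ consists of the members of $\cC_Y(Y)$ that avoid~$X$,
\begin{equation}\label{cofinite}
\cC_X(Y)\text{ is a cofinite subset of }\cC_Y(Y).
\end{equation}

Let $\Omega$ be the set of ends of~$G$, and let $C(X,\omega)$ be the component of $G-X$ in which the end $\omega$ lives. By \cite[Theorem~2.2]{DK}, the map $\omega\mapsto(C(X,\omega))_{X\in\cX}$ is a bijection $\Omega\to\varprojlim\cC_X$; we identify these two sets. The space $\VG=G\cup\Omega$ has the topology generated by the open sets of $G$ and the sets $\hat C(X,\omega)$, which consist of the component $C=C(X,\omega)$, the inner points of the $X$--$C$ edges, and the ends living in~$C$.

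\subsection{General topology}

A \emph{compactification} of a space is a compact space, not necessarily Hausdorff, that includes it as a dense subspace. For a discrete space~$D$, let $D^+=D\sqcup\{\infty\}$ carry the topology generated by the sets $\{d\}$ with $d\in D$ and their complements. This space is compact and Hausdorff. We use the following standard facts~\cite{Engelking}.
\begin{enumerate}[label=(T\arabic*)]
\item Continuous maps into a Hausdorff space are equal if they agree on a dense set.
\item In a Hausdorff compactification $K$ of~$D$, each $\{d\}$ with $d\in D$ is clopen. Hence the map $\kappa\colon K\to D^+$ that fixes $D$ and sends all other points to $\infty$ is continuous.
\item Every map from $D$ to a compact Hausdorff space extends continuously to the Stone--\v{C}ech compactification~$\beta D$. Disjoint subsets of $D$ have disjoint closures in~$\beta D$.
\item A space is compact if and only if every ultrafilter on it converges.
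\end{enumerate}

\subsection{$\cC$-systems}

An \emph{$\Omega$-compactification} of $G$ is a compactification $K$ of $\VG$ such that $K\setminus\mathring E$ is a Hausdorff compactification of $\VG\setminus\mathring E$. (This is the definition of~\cite{KP}, which is slightly more demanding than that of~\cite{Thesis}.) We write $K\le K'$, and call $K$ \emph{coarser}, if some continuous map $K'\to K$ fixes $G\cup\Omega$. If some homeomorphism does, then $K$ and $K'$ are \emph{equivalent}.

A \emph{$\cC$-system} $\alpha$ is a family of Hausdorff compactifications $\alpha_X\supseteq\cC_X$, one for each $X\in\cX$, such that every $\phi_{X',X}$ extends to a continuous map $a_{X',X}\colon\alpha_{X'}\to\alpha_X$. By~(T1) these bonding maps are unique and compatible. The limit $I_\alpha=\varprojlim\alpha_X$ includes~$\Omega$. For example, $\vartheta_X=\beta\cC_X$ defines a $\cC$-system by~(T3).

We write $\alpha\le\delta$ if there are continuous maps $f_X\colon\delta_X\to\alpha_X$ fixing~$\cC_X$. By~(T1) they commute with the bonding maps. Two systems are \emph{equivalent} if $\alpha\le\delta\le\alpha$.

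Put $\alpha G=G\sqcup I_\alpha$. For $X\in\cX$ define
\[
\rho_X=\rho^\alpha_X\colon\ \alpha G\setminus G[X]\to\alpha_X
\]
by sending $p\in I_\alpha$ to~$p_X$, and sending the points of a component $C\in\cC_X$ and the inner points of the $X$--$C$ edges to~$C$. The topology of $\alpha G$ is generated by the open sets of $G$ and the sets $\rho_X^{-1}(O)$ with $X\in\cX$ and $O$ open in~$\alpha_X$. These are the sets $\mathcal O_{\alpha G}(X,O)$ of~\cite{Thesis}, and $\TC$ is the tangle compactification.

\section{Compactifications induced by $\cC$-systems}\label{sec:induced}

Fix a $\cC$-system~$\alpha$. Each $\rho_X$ is continuous and has an open domain. Its fibres meet $G$ in open sets, so $G$ is an open subspace of~$\alpha G$. For $X\subseteq X'$ we have
\begin{equation}\label{compatible}
\rho_X=a_{X',X}\circ\rho_{X'}\quad\text{on }\alpha G\setminus G[X'].
\end{equation}
Hence the sets $\rho_X^{-1}(O)$ with $p_X\in O$ form a neighbourhood basis at $p\in I_\alpha$, even if we require $X$ to include a given finite set. Distinct points of $I_\alpha$ differ in some $\alpha_X$, so they have disjoint neighbourhoods.

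\begin{lemma}\label{ultra}
Every ultrafilter $U$ on $\alpha G$ that contains none of the sets $G[X]$ with $X\in\cX$ converges to a point of~$I_\alpha$.
\end{lemma}
\begin{proof}
The domain of each $\rho_X$ lies in~$U$, so $\rho_X$ has a unique limit $p_X$ along $U$ in the compact Hausdorff space~$\alpha_X$. By~\eqref{compatible} we have $a_{X',X}(p_{X'})=p_X$. Thus $p=(p_X)_{X\in\cX}$ lies in~$I_\alpha$, and $U$ contains all its basic neighbourhoods.
\end{proof}

\begin{proposition}\label{induces}
The space $\alpha G$ is an $\Omega$-compactification, and $I_\alpha\subseteq\overline V$.
\end{proposition}
\begin{proof}
An ultrafilter that contains some $G[X]$ converges in this compact subspace, and all others converge by Lemma~\ref{ultra}. So $\alpha G$ is compact, as is its closed subspace $\alpha G\setminus\mathring E=V\cup I_\alpha$. This subspace is Hausdorff, since its vertices are clopen in it and distinct points of $I_\alpha$ have disjoint neighbourhoods. Every non-empty open $O\subseteq\alpha_X$ meets~$\cC_X$, so $\rho_X^{-1}(O)$ contains a vertex. This gives $I_\alpha\subseteq\overline V$, and with it both density requirements.

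Finally, $\VG$ is a subspace. Indeed, $\hat C(X,\omega)$ is the trace on $G\cup\Omega$ of $\rho_X^{-1}(\{C(X,\omega)\})$, which is open by~(T2). Conversely, the trace of $\rho_X^{-1}(O)$ is the union of an open subset of $G$ and the sets $\hat C(X,\omega)$ with $C(X,\omega)\in O$.
\end{proof}

\begin{lemma}\label{monotone}
Let maps $f_X$ witness $\alpha\le\delta$. Define $f\colon\delta G\to\alpha G$ as the identity on $G$ and by $f(p)=(f_X(p_X))_{X\in\cX}$ on~$I_\delta$. Then $f$ witnesses $\alpha G\le\delta G$. If $\alpha$ and $\delta$ are equivalent, then $f$ is a homeomorphism.
\end{lemma}
\begin{proof}
The map $f$ fixes $G\cup\Omega$. It is continuous, because open subsets of $G$ are their own preimages and $\rho_X^\alpha\circ f=f_X\circ\rho_X^\delta$. Witnesses of $\delta\le\alpha$ are inverse to the $f_X$ by~(T1), so they induce a continuous inverse of~$f$.
\end{proof}

\section{The least $\cC$-system}\label{sec:least}

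\subsection{Construction}

For $X\in\cX$ consider the compact Hausdorff space
\[
P_X=\prod_{Z\subseteq X}\cC_Z^+ ,
\]
and identify each $C\in\cC_X$ with the point $(\phi_{X,Z}(C))_{Z\subseteq X}$. Its coordinate at $X$ is $C$ itself, so this embeds the discrete space~$\cC_X$. Let $\aF_X$ be the closure of $\cC_X$ in~$P_X$. The projection $P_{X'}\to P_X$ extends $\phi_{X',X}$ and therefore maps $\aF_{X'}$ into~$\aF_X$. So $\aF$ is a $\cC$-system.

\begin{proposition}\label{extremal}
Every $\cC$-system $\alpha$ satisfies $\aF\le\alpha\le\vartheta$.
\end{proposition}
\begin{proof}
By~(T2), the map
\begin{equation}\label{collapse}
\alpha_X\to P_X,\qquad x\mapsto\big(\kappa(a_{X,Z}(x))\big)_{Z\subseteq X}
\end{equation}
is continuous. It fixes the dense set~$\cC_X$, so its image lies in~$\aF_X$. Hence $\aF\le\alpha$. The second inequality is~(T3).
\end{proof}

\subsection{Ends and critical vertex sets}

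Since the bonding maps of $\aF$ are projections, we may view $I_\aF$ as the set of those $p\in\prod_{Z\in\cX}\cC_Z^+$ whose restrictions $p_X=(p(Z))_{Z\subseteq X}$ all lie in the respective~$\aF_X$. It suffices to require this for all $X$ that include some given finite set.

Let $Y$ be critical, and let $Z\in\cX$ with $Y\not\subseteq Z$. Some members of $\cC_Y(Y)$ avoid~$Z$, and each of these is adjacent to every vertex of $Y\setminus Z$. So they all lie, together with $Y\setminus Z$, in one component of $G-Z$. We can thus define a point $\hat Y$ of the product by
\[
\hat Y(Z)=
\begin{cases}
\infty&\text{if }Y\subseteq Z,\\
\text{the component of $G-Z$ that contains }Y\setminus Z&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{closure}
The space $\aF_X$ is the topological sum of the finite sets $\cC_X(Y)$ for non-critical $Y\subseteq X$ and the one-point compactifications $\cC_X(Y)\cup\{\hat Y_X\}$ for critical $Y\subseteq X$.
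\end{lemma}
\begin{proof}
By~\eqref{cofinite}, the set $\cC_X(Y)$ is infinite if and only if $Y$ is critical. Suppose it is. On $\cC_X(Y)$, the coordinate $\phi_{X,Z}$ is the inclusion if $Y\subseteq Z$, and is constant with value $\hat Y(Z)$ otherwise. Hence every neighbourhood of $\hat Y_X$ contains all but finitely many members of~$\cC_X(Y)$. So $\cC_X(Y)\cup\{\hat Y_X\}$ is compact, and is the closure of~$\cC_X(Y)$. The points $\hat Y_X$ lie outside $\cC_X$ and are distinct, because $Y$ is the least $Z$ with $\hat Y(Z)=\infty$. Thus the finitely many closures of the sets $\cC_X(Y)$ are disjoint, and they cover~$\aF_X$.
\end{proof}

This sum is exactly the space $\aF_X$ of \cite[\S5.3]{Thesis}, where our $\hat Y_X$ is represented by the filter generated by the cofinite subsets of~$\cC_X(Y)$. Since bonding maps are unique, our $\aF$ and $\FG$ are those of~\cite{Thesis}.

\begin{lemma}\label{points}
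The set $I_\aF$ consists of the ends of $G$ and the points $\hat Y$ with $Y$ critical. Every neighbourhood of $\hat Y$ in $\FG$ includes all but finitely many members of~$\cC_Y(Y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{closure} each $\hat Y$ lies in~$I_\aF$. Conversely, let $p\in I_\aF$. If no coordinate of $p$ is~$\infty$, then $p_X\in\cC_X$ for all~$X$, so $p$ is an end. Otherwise choose $Y$ minimal with $p(Y)=\infty$. For each $X\supseteq Y$, Lemma~\ref{closure} gives $p_X=\hat W_X$ for some critical $W\subseteq X$. Then $W\subseteq Y$ and $p(W)=\infty$, so $W=Y$. Hence $p=\hat Y$.

The second assertion follows from Lemma~\ref{closure} and~\eqref{cofinite}, applied to a basic neighbourhood $\rho_X^{-1}(O)$ with $X\supseteq Y$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $G$ be any graph. Every $\cC$-system $\alpha$ induces an $\Omega$-compactification $\alpha G$, and we have $\aF\le\alpha\le\vartheta$ and $\FG\le\alpha G\le\TC$. The points of $\FG\setminus G$ are the ends of $G$ and one further point for each critical vertex set. Moreover, the following are equivalent:
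\begin{enumerate}
\item $\FG$ and $\TC$ are equivalent.
\item $\aF$ and $\vartheta$ are equivalent.
\item Every $\cC_X$ is finite.
\item $\FG=G\cup\Omega=\TC$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions are Propositions~\ref{induces} and~\ref{extremal} and Lemmas~\ref{monotone} and~\ref{points}.

If (iii) holds, then $\aF_X=\cC_X=\vartheta_X$ for all~$X$, which gives (ii) and~(iv). Each of these implies~(i), by Lemma~\ref{monotone} and Proposition~\ref{induces} respectively.

(i)$\to$(iii). If some $\cC_X$ is infinite, then some $Y\subseteq X$ is critical. Split $\cC_Y(Y)$ into two infinite sets $\cA$ and~$\cB$. In $\FG$, the point $\hat Y$ lies in the closures of both $V[\cA]$ and $V[\cB]$, by Lemma~\ref{points}. In $\TC$, a common point of their closures would have to lie in~$I_\vartheta$. Then $\rho_Y$ would send it into the closures of both $\cA$ and $\cB$ in~$\beta\cC_Y$, contrary to~(T3). So no continuous map $\FG\to\TC$ fixes~$G$.
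\end{proof}

Note also that $\FG\setminus G$ is totally disconnected, since the coordinate maps to the totally disconnected spaces $\cC_Z^+$ are continuous and separate its points. If $G$ is connected and locally finite, then (iii) holds and $\FG=\VG$ is the Freudenthal compactification.

\section{Two further descriptions of $\FG$}\label{sec:further}

This section is not needed for Theorem~\ref{main}. Both of its results come from Lemma~\ref{ultra}.

\subsection{$\FG$ as a quotient}

\begin{lemma}\label{closed}
The map $f\colon\delta G\to\alpha G$ of Lemma~\ref{monotone} is a closed surjection, and hence a quotient map.
\end{lemma}
\begin{proof}
Let $A\subseteq\delta G$ be closed and $y\in\overline{f[A]}$. If $y\in G$, then $y\in A$, since $f$ is the identity on the open set $G=f^{-1}(G)$. Otherwise, take an ultrafilter $U$ that contains $A$ and the preimages of all neighbourhoods of~$y$. It contains no~$G[X]$, so by Lemma~\ref{ultra} it converges to some $p\in I_\delta$, which lies in~$A$. Along $U$, the map $f$ converges to both $y$ and~$f(p)$. Both points lie in~$I_\alpha$, so they are equal. Thus $f$ is closed. As its image includes the dense set~$G$, it is onto.
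\end{proof}

Now let $f\colon\TC\to\FG$ be the map given by~\eqref{collapse}. It sends $\upsilon\in I_\vartheta$ to $(\kappa(\upsilon_Z))_{Z\in\cX}$, that is, it replaces every non-principal ultrafilter by~$\infty$. If $\upsilon$ is not an end, then Lemma~\ref{points} gives $f(\upsilon)=\hat Y$ for a critical set~$Y$. So $\upsilon_Z$ is non-principal precisely when $Y\subseteq Z$. Diestel~\cite{Diestel} denotes this least set $Y$ by~$X_\upsilon$. On $I_\vartheta\setminus\Omega$, write $\upsilon\asymp\upsilon'$ if $X_\upsilon=X_{\upsilon'}$.

\begin{theorem}
For every graph~$G$, there is a homeomorphism $\TC/{\asymp}\to\FG$ that fixes $G\cup\Omega$.
\end{theorem}
\begin{proof}
The fibres of the quotient map $f$ are the $\asymp$-classes and the single points of $G\cup\Omega$.
\end{proof}

\subsection{$\FG$ in terms of tangles}

A separation of finite order has the form $\{A,B\}=\{X\cup V[\cA],\,X\cup V[\cB]\}$ with $X\in\cX$ and $\cC_X=\cA\sqcup\cB$. Let $S'$ be the set of those for which no $\cC_X(Y)$ has infinite intersection with both $\cA$ and~$\cB$.

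Write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. An \emph{orientation} of $S'$ contains exactly one of $(A,B)$ and $(B,A)$ for each $\{A,B\}\in S'$. It is \emph{consistent} if no distinct members $(A,B),(C,D)$ satisfy $(B,A)<(C,D)$. A non-empty set of pairs $(A_i,B_i)$ is a \emph{star} if $(A_i,B_i)\le(B_j,A_j)$ for all $i\ne j$; its \emph{interior} is $\bigcap_iB_i$. An \emph{$\aleph_0$-tangle of $S'$} is a consistent orientation that includes no finite star with finite interior.

For $A\subseteq V$ put $A^*=\overline A\cap I_\aF$, with the closure taken in~$\FG$. Then $(A\cup B)^*=A^*\cup B^*$ and $V^*=I_\aF$, while $A^*=\emptyset$ for finite~$A$.

\begin{lemma}\label{tame}
A separation $\{A,B\}$ of finite order lies in $S'$ if and only if $A^*\cap B^*=\emptyset$.
\end{lemma}
\begin{proof}
If $\cC_X(Y)$ has infinite intersection with both $\cA$ and~$\cB$, then $\hat Y\in A^*\cap B^*$ by Lemma~\ref{points}. If there is no such~$Y$, then $\cA$ and $\cB$ have disjoint closures in $\aF_X$ by Lemma~\ref{closure}, and $\rho_X$ maps $A^*$ and $B^*$ into these closures.
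\end{proof}

\begin{theorem}
Sending $p$ to $\tau_p=\{(A,B)\mid\{A,B\}\in S',\ p\in B^*\}$ defines a bijection from $I_\aF$ to the set of $\aleph_0$-tangles of~$S'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{tame}, $\tau_p$ is a consistent orientation. For finitely many $(A_i,B_i)\in\tau_p$ we have $p\notin(\bigcup_iA_i)^*$. So $p\in(\bigcap_iB_i)^*$, and $\bigcap_iB_i$ is infinite. Hence $\tau_p$ is an $\aleph_0$-tangle of~$S'$.

If $p\ne q$, then without loss of generality $p(X)=C\ne q(X)$ for some $X\in\cX$ and $C\in\cC_X$. As $\{C\}$ is clopen in~$\cC_X^+$, the separation $(V\setminus V(C),\,X\cup V(C))$ lies in $\tau_p$ but not in~$\tau_q$.

Finally, let $\tau$ be any $\aleph_0$-tangle of~$S'$. Its \emph{big sides}, the sets $B$ with $(A,B)\in\tau$, are infinite, since singletons are stars. In particular, no $(A,B)\in\tau$ satisfies $(B,A)\le(A,B)$, so by consistency $\tau$ is closed downwards among the orientations of separations in~$S'$. Let $(A,B),(C,D)\in\tau$. By Lemma~\ref{tame}, the separations $\{A\cup C,B\cap D\}$ and $\{B\cap C,A\cup D\}$ lie in~$S'$. We have $(B\cap C,A\cup D)\in\tau$, since this lies below $(C,D)$. Now
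\[
(A,B),\qquad(B\cap C,A\cup D),\qquad(B\cap D,A\cup C)
\]
form a star whose interior lies in the finite set $(A\cap B)\cup(C\cap D)$. Therefore $(A\cup C,B\cap D)\in\tau$.

So the big sides of $\tau$ are infinite and closed under finite intersections. Hence some ultrafilter on $\FG$ contains $V$ and all big sides, but no finite set. It contains no~$G[X]$, so by Lemma~\ref{ultra} it converges to some $p\in I_\aF$. Then $p\in B^*$ for every big side~$B$. Thus $\tau\subseteq\tau_p$, and equality follows as both are orientations of~$S'$.
\end{proof}

\end{document}
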